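\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpar}{\partial_\parallel}
\newcommand{\nperp}{\nabla_\bot}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Tr}{Tr}

\title{A short derivation of the diffusive corrections\\ to the continuum Vicsek model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Degond and Yang on the $O(\eps)$ corrections to the hydrodynamic limit of the kinetic Vicsek model, with explicit values for all the coefficients. One lemma, which evaluates the transport operator on the first three azimuthal harmonics, yields both the leading order velocity equation and its local correction. The nonlocal correction follows from the subtraction of a tilted equilibrium. No solvability condition has to be checked and the force is never expanded. The computation also corrects five of the coefficients listed in the arXiv version of the original paper.
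\end{abstract}

\section{Introduction}

This paper deals with the fluid description of self-propelled particles which align with their neighbours. The underlying particle system is the Vicsek model \cite{Vicsek}, in which agents of equal speed turn towards the local mean direction and are perturbed by noise.

A hydrodynamic model for the density and the mean direction was obtained from a kinetic form of this dynamics by Degond and Motsch \cite{DM}. Since momentum is not conserved, they introduced Generalized Collision Invariants (GCI) to find the velocity equation. Their model was extended in Ref.~\cite{Frouvelle} and justified rigorously in Ref.~\cite{JXZ}. The viscosity produced by a weakly nonlocal interaction was computed in Ref.~\cite{DLMP} for a constant interaction frequency. The complete first order correction is due to Degond and Yang \cite{DY}. It has two terms in the mass equation and thirteen in the velocity equation. Terms of the same kind were later found for nematic alignment in Ref.~\cite{DMA}, by a Hilbert expansion. We know of no proof of the theorem of Ref.~\cite{DY} other than the original one.

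Our goal is to give a simpler proof. In Ref.~\cite{DY}, the solvability conditions are verified term by term, and the corrector is built from degenerate equations in weighted Sobolev spaces. The time derivative, the space derivative and the nonlocal force are then treated in three separate tensor computations, which go through more than sixty intermediate constants. Here, these steps are replaced by three observations.
\begin{enumerate}
\item If the pseudo-inverse of the collision operator is defined on all functions, the expansion is obtained by inserting one identity into itself. The form of the corrector is dictated by rotation invariance.
\item The corrector is a sum of azimuthal harmonics of orders $0$, $1$ and $2$. On each of them, the whole transport operator is evaluated by the chain rule, and only the odd part of the result matters.
\item The nonlocal collision operator annihilates an equilibrium whose axis is slightly tilted. Once this equilibrium is subtracted, the equation defining the GCI gives the nonlocal term directly.
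\end{enumerate}

The framework is still that of Chapman and Enskog. We take the GCI from Ref.~\cite{DM}. The splitting of the gradients, the use of azimuthal moments and the argument for the sign of $\beta$ come from Ref.~\cite{DY}. Sorting a transport operator into harmonics about a variable axis is a classical device of drift-kinetic plasma theory (see e.g. Ref.~\cite{Hazeltine}). Everything we need from these works is proved below. The only results quoted are the solvability of an elliptic equation on the sphere, the maximum principle and Whitney's theorem on even functions.

\section{Setting of the problem and main result}

Let $f=f^\eps(x,\omega,t)\ge0$ be the distribution function, with $x\in\mathbb R^3$ and $\omega\in\mathbb S^2$. Its density, flux and mean direction are
\[
\rho=\int f,\qquad j=\int \omega f,\qquad \Omega=\frac{j}{|j|}.
\]
We write $P=\mathrm{Id}-\Omega\otimes\Omega$ and $T=\partial_t+\omega\cdot\nabla$.

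\medskip\noindent
{\bf Notation convention:} Unless otherwise indicated, integrals are over $\omega\in\mathbb S^2$. The operators $\nabla$, $\Delta$ act on $x$, and $\nabla_\omega$, $\Delta_\omega$ act on the sphere. We set $(\nabla\Omega)_{ik}=\partial_i\Omega_k$ and $(\nabla\cdot A)_k=\sum_i\partial_iA_{ik}$. A quantity is $O(\eps^k)$ if it and each of its derivatives are bounded by a constant times $\eps^k$, locally uniformly in $(x,t)$ and uniformly in $\omega$.

\medskip
Alignment with a unit vector $n$ is described by the operator
\[
L_ng=d\,\Delta_\omega g-\nabla_\omega\cdot\big(\nu(\omega\cdot n)\,(\mathrm{Id}-\omega\otimes\omega)n\;g\big).
\]
Here $d>0$ is the noise intensity, and the interaction frequency $\nu$ is smooth, nonnegative and not identically zero. In macroscopic variables, the kinetic model reads $\eps Tf=L_{\bar\omega}f$, where $\bar\omega$ is the direction of $\int_{\mathbb R^3}K(|\xi|)\,j(x+\eps\xi,t)\,d\xi$ and $K$ is the interaction kernel. As in Ref.~\cite{DY}, we start from its Taylor expanded form:
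\begin{equation}\label{kin}
\eps\,Tf=L_{\bar\omega}f+O(\eps^3),\qquad
\bar\omega=\Omega+\eps^2\cK\,\frac{P\Delta j}{|j|}+O(\eps^3),\qquad |\bar\omega|=1,
\end{equation}
with $\cK=\int_{\mathbb R^3}K|\xi|^2d\xi\,/\,(6\int_{\mathbb R^3}K\,d\xi)$. This is the expanded Fokker-Planck model of Ref.~\cite{DY}, except that we leave $\bar\omega$ inside the operator.

The theorem is formal in the usual sense: the solution is assumed to be smooth uniformly in $\eps$, and the order of approximation is that of the residual left in the equations. Precisely, we assume that
\begin{equation}\label{H}
f=O(1),\qquad 1/|j|=O(1).
\end{equation}
Since $\rho\ge|j|$, this gives $1/\rho=O(1)$ and $\Omega=O(1)$.

We now split the gradients along and across $\Omega$. With $\dpar=\Omega\cdot\nabla$ and $\nperp=P\nabla$, let
\begin{gather*}
s=\dpar\rho,\qquad p=\nperp\rho,\qquad \delta=\nabla\cdot\Omega,\qquad b=\dpar\Omega,\\
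B=P\,\nabla\Omega,\qquad \sigma=B+B^T-\delta P,\qquad \Gamma=B-B^T .
\end{gather*}
We call a vector $X$ or a matrix $A$ \emph{transverse} if $X=PX$ or $A=PAP$. Because $|\Omega|=1$, the fields $p$, $b$, $\partial_t\Omega$, $B$, $\sigma$ and $\Gamma$ are transverse, $\Tr B=\delta$ and $\Tr\sigma=0$. Moreover,
\begin{equation}\label{B}
\nabla\Omega=B+\Omega\otimes b,\qquad
B=\tfrac12(\delta P+\sigma+\Gamma),\qquad B^T=\tfrac12(\delta P+\sigma-\Gamma).
\end{equation}

\begin{theorem}[Degond and Yang \cite{DY}]\label{main}
Let $f$ satisfy \eqref{kin} and \eqref{H}. Then
\begin{align}
\partial_t\rho+\nabla\cdot(c_1\rho\Omega)&=\eps R_1+O(\eps^2),\label{mass}\\
\rho\big(\partial_t\Omega+c_2(\Omega\cdot\nabla)\Omega\big)+c_3\nperp\rho&=\eps R_2+O(\eps^2),\label{vel}
\end{align}
where $R_1=\beta\,\nabla\cdot(s\,\Omega)+\gamma\,\nabla\cdot(\rho\,\delta\,\Omega)$ and $R_2=\cQ+\cD$, with
\begin{align*}
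\cQ&=(\cQ_1s+\cQ_2\delta+\cQ_3\sigma+\cQ_4\Gamma)\,p+(\cQ_5s+\cQ_6\delta+\cQ_7\sigma+\cQ_8\Gamma)\,b,\\
\cD&=\cD_1P\dpar p+\cD_2P\dpar b+\cD_3\nperp\delta+\cD_4P\nabla\cdot\sigma+\cD_5P\nabla\cdot\Gamma .
\end{align*}
The constants $c_1,c_2,c_3,\beta,\gamma$ are given by \eqref{c1}, \eqref{c23} and \eqref{beta}. The coefficients $\cQ_i$, $\cD_i$ depend on the solution through $\rho$ only and are given by \eqref{coef}. Furthermore, $\beta>0$.
\end{theorem}

The shape of $\cQ$ is easy to remember. A half-turn about $\Omega$ preserves $s,\delta,\sigma,\Gamma$ and reverses $p,b$, and $\cQ$ consists of the eight products with one factor from each list.

The proof is arranged as follows. Section \ref{sec:coll} introduces the pseudo-inverse $N$ of the collision operator and the moment $\Pi$ against the GCI. In section \ref{sec:CE}, we expand $f$, evaluate $\Pi T$ on azimuthal harmonics, and deduce $R_1$ and $R_2$.

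\section{Properties of the collision operator}\label{sec:coll}

\subsection{Preliminaries}

We use the variables
\[
\mu=\omega\cdot\Omega,\qquad v=P\omega=\omega-\mu\Omega,\qquad q=\tfrac12|v|^2=\tfrac12(1-\mu^2).
\]
A \emph{profile} is a smooth function of $\mu\in[-1,1]$, and a prime denotes $d/d\mu$. Let $M>0$ be the profile such that $M'=\nu M/d$ and $\int M=1$, and let $M_n=M(\omega\cdot n)$. Since $\nabla_\omega(\omega\cdot n)=(\mathrm{Id}-\omega\otimes\omega)n$, we have
\[
L_ng=d\,\nabla_\omega\cdot\big(M_n\nabla_\omega(g/M_n)\big).
\]
In particular $L_nM_n=0$ and $\int L_ng=0$. The operator $L=L_\Omega$ satisfies
\begin{equation}\label{green}
-\int \frac{g_1\,Lg_2}{M}=d\int M\,\nabla_\omega\frac{g_1}{M}\cdot\nabla_\omega\frac{g_2}{M}.
\end{equation}
Axial symmetry and an integration by parts in $\mu$ give
\begin{equation}\label{c1}
\int\omega M_n=c_1n,\qquad c_1:=\int\mu M=\int qM'>0 .
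\end{equation}

\subsection{The pseudo-inverse}

We recall a standard fact (see e.g. Ref.~\cite{Taylor}, Chapter 5). For a smooth weight $M>0$ and a smooth $F$ with $\int F=0$, the equation $\nabla_\omega\cdot(M\nabla_\omega\varphi)=F$ has a unique smooth solution with $\int M\varphi=0$, and $F\mapsto\varphi$ is continuous in $C^\infty(\mathbb S^2)$. Hence, for \emph{every} smooth $F$, there is a unique $NF$ such that
\[
-L(NF)=F-M\int F,\qquad \int NF=0 .
\]
By uniqueness,
\begin{equation}\label{NL}
NM=0,\qquad g=M\int g-NLg\quad\text{for all smooth }g .
\end{equation}
Uniqueness also shows that, for any orthogonal map $\mathcal R$ with $\mathcal Re_3=\Omega$, we have $(NF)\circ\mathcal R=N_{e_3}(F\circ\mathcal R)$, where $N_{e_3}$ is the operator associated with the fixed axis $e_3$. Locally, $\mathcal R$ can be chosen as a smooth function of $\Omega$. Therefore $N$ maps $O(\eps^k)$ terms to $O(\eps^k)$ terms.

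We call \emph{harmonics} of order $0$, $1$ and $2$ the functions
\begin{equation}\label{harm}
Y=S,\qquad Y=v\cdot V,\qquad Y=v\cdot\Sigma v,
\end{equation}
where $S$ is a scalar, $V$ a transverse vector and $\Sigma$ a transverse symmetric traceless matrix, none of which depends on $\omega$.

\begin{lemma}\label{lem:N}
For each profile $u$ and $k\in\{0,1,2\}$ there is a profile $N_ku$, independent of $\Omega$, such that $N(uY)=(N_ku)\,Y$ for all harmonics $Y$ of order $k$.
\end{lemma}

\begin{proof}
We may take $\Omega=e_3$. With $z=\omega_1+i\omega_2$, the harmonics of order $k$ are spanned by the real and imaginary parts of $z^k$. Since $N$ commutes with $z\mapsto e^{i\phi}z$ and $z\mapsto\bar z$, the function $g=N(uz^k)$ equals $U(\mu)z^k$ away from the poles, with $U$ real and smooth. Near a pole, $z$ is a coordinate and $g(e^{i\phi}z)=e^{ik\phi}g(z)$, so the Taylor expansion of $g$ has no term of degree less than $k$. Thus $U=g(r)/r^k$ is a smooth even function of the real variable $r$. By Whitney's theorem \cite{Whitney}, such a function is a smooth function of $r^2=1-\mu^2$. We set $N_ku=U$.
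\end{proof}

\subsection{The generalized collision invariant}

Let $h=\kappa\,(N_1M)/M$, where the constant $\kappa>0$ is fixed by $\int qhM'=1$. This normalization is possible. Indeed, for $\Omega=e_3$, the function $\varphi=\omega_1(N_1M)/M$ satisfies $-d\,\nabla_\omega\cdot(M\nabla_\omega\varphi)=M\omega_1>0$ in the hemisphere $\omega_1>0$ and vanishes on its boundary. By the maximum principle, $N_1M>0$ on $(-1,1)$.

Up to a constant factor and a quarter-turn about $\Omega$, the vector $hv$ is the GCI of Ref.~\cite{DM}. For a function $F$ of $\omega$ and a scalar or vector function $u$ of $\mu$, we define
\[
\Pi F=\int h\,v\,F,\qquad [u]=\int q\,h\,u .
\]
Thus $[M']=1$. We also set
\begin{equation}\label{c23}
c_2=[\mu M'],\qquad c_3=[M],\qquad \lambda=\kappa\,c_1\cK .
\end{equation}
Since $M'=\nu M/d$, the constants $c_2$ and $c_3$ are those of Refs.~\cite{DM,DY}.

\begin{lemma}\label{lem:Pi}
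(i) For all smooth $g$, we have $\Pi Lg=-\kappa\int vg$.

\noindent
(ii) $\Pi$ vanishes on functions which are even in $v$. For a profile $u$ and transverse $X$ and $A$,
\[
\Pi(u\;v\cdot X)=[u]X,\qquad
\Pi\big(u\,(v\cdot X)(v\cdot Av)\big)=\tfrac12[qu]\,(\Tr A+A+A^T)X .
\]
\end{lemma}

\begin{proof}
By construction $L(Mhv)=-\kappa Mv$, so (i) follows from the symmetry of \eqref{green}. For (ii), take $\Omega=e_3$ and average over the circle $\mu=\text{const}$. The monomials $v_1^2$, $v_1^2v_2^2$, $v_1^4$ have averages $q$, $q^2/2$, $3q^2/2$, and likewise with the indices exchanged. A monomial with an odd exponent has average zero.
\end{proof}

\section{The Chapman-Enskog expansion}\label{sec:CE}

\subsection{Expansion of $f$ and balance laws}

\begin{lemma}\label{lem:bal}
We have
\begin{gather}
f=\rho M-\eps\,NT(\rho M)+O(\eps^2),\label{exp}\\
\partial_t\rho+\nabla\cdot j=O(\eps^2),\qquad
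\Pi Tf=\eps\lambda\,P\Delta(\rho\Omega)+O(\eps^2).\label{bal}
\end{gather}
\end{lemma}

\begin{proof}
The coefficients of $L_{\bar\omega}-L$ are $O(\eps^2)$, so $Lf=\eps Tf+O(\eps^2)$. By \eqref{NL},
\[
f=\rho M-\eps NTf+O(\eps^2).
\]
In particular $f=\rho M+O(\eps)$ and $j=c_1\rho\Omega+O(\eps)$. Inserting the former into the right-hand side gives \eqref{exp}.

The first balance law is the integral of \eqref{kin}. For the second one, we subtract the equilibrium with axis $\bar\omega$. Since $f-\rho M_{\bar\omega}=O(\eps)$,
\[
\eps Tf=L_{\bar\omega}(f-\rho M_{\bar\omega})+O(\eps^3)=L(f-\rho M_{\bar\omega})+O(\eps^3).
\]
Now $\int vf=Pj=0$ and $\int vM_{\bar\omega}=c_1P\bar\omega$. Lemma \ref{lem:Pi} (i) and \eqref{kin} therefore give
\[
\eps\,\Pi Tf=\kappa c_1\rho\,P\bar\omega+O(\eps^3)=\eps^2\lambda\,P\Delta(\rho\Omega)+O(\eps^3).\qedhere
\]
\end{proof}

\subsection{Transport of the harmonics}

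On functions of $(x,t)$, we have $T=D+v\cdot\nabla$ with
\[
D=\partial_t+\mu\,\dpar .
\]
The first part is even in $v$ and the second is odd. In particular,
\begin{equation}\label{Tmu}
T\Omega=D\Omega+B^Tv,\qquad T\mu=\omega\cdot T\Omega=v\cdot D\Omega+v\cdot Bv .
\end{equation}

\begin{lemma}\label{lem:T}
Let $u$ be a profile and let $S$, $V$, $\Sigma$ be smooth fields as in \eqref{harm}. Then
\begin{align}
\Pi T(u\,S)&=\big[\,u\,\nperp S+u'S\,D\Omega\,\big],\label{T0}\\
\Pi T(u\;v\cdot V)&=\big[\,u\,(PDV-\mu BV)+qu'\,(\delta+\tfrac12\sigma)V\,\big],\label{T1}\\
\Pi T(u\;v\cdot\Sigma v)&=\big[\,qu\,(P\nabla\cdot\Sigma+\Sigma b)+(qu'-2\mu u)\,\Sigma\,D\Omega\,\big].\label{T2}
\end{align}
\end{lemma}

\begin{proof}
In each case we write $T(uY)=u'\,Y\,T\mu+u\,TY$, use \eqref{Tmu}, keep the part which is odd in $v$, and apply Lemma \ref{lem:Pi} (ii).

\emph{Order $0$.} The odd part is $u'S\;v\cdot D\Omega+u\;v\cdot\nperp S$, which gives \eqref{T0}.

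\emph{Order $1$.} Since $V\cdot\Omega=0$, we have $Y=\omega\cdot V$ and $\Omega\cdot TV=-V\cdot T\Omega$. Hence $TY=v\cdot TV-\mu V\cdot T\Omega$, and the odd part of $T(uY)$ is
\[
u'\,(v\cdot V)(v\cdot Bv)+u\;v\cdot(DV-\mu BV).
\]
As $\Tr B+B+B^T=2\delta+\sigma$ on transverse vectors, we obtain \eqref{T1}.

\emph{Order $2$.} Since $\Sigma\Omega=0$, we have $Y=\omega\cdot\Sigma\omega$. Moreover, for any derivative $\partial$, the vector $(\partial\Sigma)\Omega=-\Sigma\,\partial\Omega$ is transverse. Hence $TY=v\cdot(T\Sigma)v-2\mu\,v\cdot\Sigma\,T\Omega$. Choose a fixed orthonormal basis with $e_3=\Omega$ at the point considered, and let $A_i=P(\partial_i\Sigma)P$. The odd part of $T(uY)$ is
\[
u'\,(v\cdot D\Omega)(v\cdot\Sigma v)-2\mu u\;v\cdot\Sigma\,D\Omega+u\sum_{i=1}^2(v\cdot e_i)(v\cdot A_iv).
\]
The first two terms contribute $[(qu'-2\mu u)\Sigma D\Omega]$. The matrix $A_i$ is symmetric and $\Tr A_i=\partial_i\Tr\Sigma-\Omega\cdot(\partial_i\Sigma)\Omega=0$. So the last term contributes $[qu]$ times
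\[
A_1e_1+A_2e_2=P\nabla\cdot\Sigma-P(\dpar\Sigma)\Omega=P\nabla\cdot\Sigma+\Sigma b.\qedhere
\]
\end{proof}

\subsection{Computation of the corrector}

Formula \eqref{T0} with $u=M$ and $S=\rho$ gives the left-hand side of \eqref{vel}:
\begin{equation}\label{lead}
\Pi T(\rho M)=\rho(\partial_t\Omega+c_2b)+c_3p .
\end{equation}
From now on, $\simeq$ denotes equality up to $O(\eps)$, and $m=\mu-c_2$. Since $f\simeq\rho M$, the balance laws \eqref{bal} imply
\begin{equation}\label{euler}
\partial_t\rho\simeq-c_1(s+\rho\delta),\qquad
\partial_t\Omega\simeq-c_2b-c_3\frac p\rho,\qquad
D\Omega\simeq mb-c_3\frac p\rho .
\end{equation}
By \eqref{Tmu} and the identity $v\cdot Bv=q\delta+\frac12v\cdot\sigma v$, we have
\[
T(\rho M)=M\,(\partial_t\rho+\mu s+v\cdot p)+\rho M'\,\big(v\cdot D\Omega+q\delta+\tfrac12v\cdot\sigma v\big).
\]
We replace $D\Omega$ using \eqref{euler} and apply $N$. The term $M\partial_t\rho$ disappears because $NM=0$. By Lemma \ref{lem:N}, the expansion \eqref{exp} becomes
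\begin{equation}\label{G}
\begin{gathered}
f=\rho M-\eps G+O(\eps^2),\\
G=u_1\,s+u_2\,\rho\delta+u_3\;v\cdot p+u_4\;v\cdot(\rho b)+u_5\;v\cdot(\rho\sigma)v,
\end{gathered}
\end{equation}
with five profiles which depend only on $\nu$ and $d$:
\begin{gather*}
u_1=N_0(\mu M),\qquad u_2=N_0(qM'),\\
u_3=N_1(M-c_3M'),\qquad u_4=N_1(mM'),\qquad u_5=\tfrac12N_2(M').
\end{gather*}

\subsection{Computation of the corrections}

\subsubsection{The mass equation}

\begin{lemma}\label{lem:R1}
Equation \eqref{mass} holds with
\begin{equation}\label{beta}
\beta=\int\mu\,u_1>0,\qquad \gamma=\int\mu\,u_2 .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\Omega$, we have $j=\Omega\int\mu f$. Harmonics of order $1$ and $2$ have zero average on the circles $\mu=\text{const}$, so \eqref{G} gives
\[
j=\big(c_1\rho-\eps\beta s-\eps\gamma\rho\delta\big)\Omega+O(\eps^2).
\]
With \eqref{bal}, this is \eqref{mass}. Next, $\int u_1=0$ and $-Lu_1=(\mu-c_1)M$. By \eqref{green},
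\[
\beta=\int(\mu-c_1)u_1=d\int M\,\Big|\nabla_\omega\frac{u_1}{M}\Big|^2 .
\]
This is positive, since $Lu_1\ne0$ prevents $u_1/M$ from being constant.
\end{proof}

\subsubsection{The velocity equation}

\begin{lemma}\label{lem:R2}
Let $\tilde u_5=qu_5'-2\mu u_5$. Equation \eqref{vel} holds with
\begin{equation}\label{coef}
\begin{aligned}
\rho\,\cQ_1&=c_3\,[-u_1'+u_3+u_4],\\
\cQ_2&=[\tfrac12u_1+u_2-c_3u_2'+qu_3'-\tfrac12(3c_1+\mu)u_3-\tfrac12c_3u_4]+\lambda,\\
\cQ_3&=\tfrac12[u_1+qu_3'-(c_1+\mu)u_3-c_3u_4]+[qu_5-c_3\tilde u_5]+\lambda,\\
\cQ_4&=\tfrac12[u_1-(c_1+\mu)u_3+c_3u_4]-\lambda,\\
\cQ_5&=[u_1+m\,u_1'+(c_2-c_1)u_3+(\mu-c_1)u_4]+2\lambda,\\
\cQ_6/\rho&=[m\,u_2'+qu_4'-\tfrac12(2c_1+c_2+\mu)u_4]+\tfrac12\lambda,\\
\cQ_7/\rho&=\tfrac12[qu_4'-(c_2+\mu)u_4]+[qu_5+m\,\tilde u_5],\\
\cQ_8/\rho&=-\tfrac12[m\,u_4],\\
\cD_1&=[u_1+(\mu-c_1)u_3-c_3u_4],\\
\cD_2/\rho&=[m\,u_4]+\lambda,\\
\cD_3/\rho&=[u_2-c_1u_3]+\tfrac12\lambda,\\
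\cD_4/\rho&=[qu_5]+\tfrac12\lambda,\\
\cD_5/\rho&=\tfrac12\lambda .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bal}, \eqref{lead} and \eqref{G}, it suffices to show that
\[
\Pi TG+\lambda\,P\Delta(\rho\Omega)\simeq\cQ+\cD .
\]
Lemma \ref{lem:T}, applied to the five terms of $G$, gives
\begin{equation}\label{TG}
\begin{aligned}
\Pi TG={}&\big[u_1\nperp s+u_1'\,s\,D\Omega\big]
+\big[u_2(\delta p+\rho\nperp\delta)+u_2'\,\rho\delta\,D\Omega\big]\\
&+\big[u_3(PDp-\mu Bp)+qu_3'\,(\delta+\tfrac12\sigma)p\big]\\
&+\big[u_4(PD(\rho b)-\mu\rho Bb)+qu_4'\,\rho(\delta+\tfrac12\sigma)b\big]\\
&+\big[qu_5(\sigma p+\rho P\nabla\cdot\sigma+\rho\sigma b)+\tilde u_5\,\rho\sigma D\Omega\big].
\end{aligned}
\end{equation}
As $D\Omega$ is known from \eqref{euler}, only $\nperp s$, $PDp$ and $PD(\rho b)$ need to be rewritten. Differentiating $s=\Omega\cdot\nabla\rho$ and using $\nabla\rho=p+s\Omega$, we find
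\begin{equation}\label{ds}
\nperp s=Bp+P\dpar p+sb .
\end{equation}
Similarly, $P\partial_tp=\nperp\partial_t\rho-s\,\partial_t\Omega$ and $\partial_tb=B^T\partial_t\Omega+\dpar\partial_t\Omega$. With \eqref{euler} and \eqref{ds}, these two identities give
\begin{align}
PDp&\simeq(\mu-c_1)P\dpar p-c_1(Bp+\delta p+\rho\nperp\delta)+(c_2-c_1)\,sb+c_3\frac{sp}{\rho},\label{dp}\\
PD(\rho b)&\simeq\big((\mu-c_1)s-c_1\rho\delta\big)b-B^T(c_2\rho b+c_3p)\notag\\
&\qquad+m\rho P\dpar b-c_3P\dpar p+c_3\frac{sp}{\rho}.\label{db}
\end{align}
For the nonlocal term, we write $P\Delta(\rho\Omega)=2(\nabla\Omega)^T\nabla\rho+\rho P\nabla\cdot(\nabla\Omega)$ and use \eqref{B}. Since $P\nabla\cdot(\delta P)=\nperp\delta-\delta b$ and $\nabla\cdot(\Omega\otimes b)=\delta b+\dpar b$, we get
\begin{equation}\label{lap}
\begin{aligned}
P\Delta(\rho\Omega)={}&(\delta+\sigma-\Gamma)p+2sb+\rho P\dpar b\\
&+\tfrac12\rho\,\big(\delta b+\nperp\delta+P\nabla\cdot\sigma+P\nabla\cdot\Gamma\big).
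\end{aligned}
\end{equation}
We insert \eqref{euler} and \eqref{ds}--\eqref{db} into \eqref{TG}, replace $B$ and $B^T$ using \eqref{B}, and add $\lambda$ times \eqref{lap}. Every term is then a multiple of one of the thirteen terms of $\cQ+\cD$. Each line of \eqref{coef} records these multiples, in the order $u_1,\dots,u_5,\lambda$.
\end{proof}

Lemmas \ref{lem:R1} and \ref{lem:R2} prove Theorem \ref{main}. The two remarks below compare the coefficients with the literature and are not part of the proof.

\begin{remark}
In terms of the functions of Ref.~\cite{DY}, our profiles are
\[
u_1=Ma_\parallel,\quad u_2=M(qb_1+b_2),\quad u_3=Ma_\bot,\quad u_4=Mb_\parallel,\quad u_5=\tfrac12Mb_1 .
\]
The constants $\beta$ and $\gamma$ are the same as there. After integrations by parts in $\mu$, our $R_2$ equals that of the arXiv version of Ref.~\cite{DY} plus
\[
[\mu u_4]\,\big(sb+\rho B^Tb-\rho P\dpar b\big).
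\]
The difference comes from the terms called $S_1^2$ and $S_1^3$ there, which require the identities
\[
P\nabla\cdot(\rho\,\Omega\otimes b)=sb+\rho\delta b+\rho P\dpar b,\qquad
P\nabla\cdot(\rho\,b\otimes\Omega)=\rho B^Tb .
\]
In that version, $sb$ is missing from the first identity, and $\rho P\dpar b$ stands in place of $\rho B^Tb$ in the second. This affects the values of $\cQ_5,\dots,\cQ_8$ and $\cD_2$, but not the form of the model.
\end{remark}

\begin{remark}
If $\nu$ is constant, then $-L(Mv)=(2d+\nu\mu)Mv$, and Lemma \ref{lem:Pi} gives $\lambda=\cK(2d+\nu c_2)$. For $\nu=1$, this is the viscosity found in Ref.~\cite{DLMP} in dimension three.
\end{remark}

\section{Conclusion}

We have rederived the $O(\eps)$ corrected model of Ref.~\cite{DY}, with all its coefficients and the inequality $\beta>0$. The correction to the velocity equation is $\Pi TG+\lambda P\Delta(\rho\Omega)$, and its thirteen terms come from the three formulas of Lemma \ref{lem:T} and the product rule. Like the original statement, the result is one of consistency for smooth solutions. It does not address the well-posedness of the corrected system, or the distance between its solutions and the kinetic moments.

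\begin{thebibliography}{99}

\bibitem{DLMP} P. Degond, J.-G. Liu, S. Motsch and V. Panferov, Hydrodynamic models of self-organized dynamics: derivation and existence theory, \emph{Methods Appl. Anal.} 20 (2013), 89--114; arXiv:1108.3160.

\bibitem{DMA} P. Degond and S. Merino-Aceituno, Nematic alignment of self-propelled particles in the macroscopic regime, arXiv:1910.02865.

\bibitem{DM} P. Degond and S. Motsch, Continuum limit of self-driven particles with orientation interaction, \emph{Math. Models Methods Appl. Sci.} 18, Suppl. (2008), 1193--1215.

\bibitem{DY} P. Degond and T. Yang, Diffusion in a continuum model of self-propelled particles with alignment interaction, \emph{Math. Models Methods Appl. Sci.} 20, Suppl. (2010), 1459--1490; arXiv:1002.2716.

\bibitem{Frouvelle} A. Frouvelle, A continuum model for alignment of self-propelled particles with anisotropy and density-dependent parameters, arXiv:0912.0594.

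\bibitem{Hazeltine} R. D. Hazeltine, Recursive derivation of drift-kinetic equation, \emph{Plasma Phys.} 15 (1973), 77--80.

\bibitem{JXZ} N. Jiang, L. Xiong and T.-F. Zhang, Hydrodynamic limits of the kinetic self-organized models, arXiv:1508.04640.

\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, Springer, 1996.

\bibitem{Vicsek} T. Vicsek, A. Czir\'ok, E. Ben-Jacob, I. Cohen and O. Shochet, Novel type of phase transition in a system of self-driven particles, \emph{Phys. Rev. Lett.} 75 (1995), 1226--1229.

\bibitem{Whitney} H. Whitney, Differentiable even functions, \emph{Duke Math. J.} 10 (1943), 159--160.

\end{thebibliography}

\end{document}
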